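\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{pro}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{defin}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\ve}{\varepsilon}
\newcommand{\ka}{\kappa}
\newcommand{\om}{\omega}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\lam}{\lambda}
\newcommand{\cS}{\mathcal S}
\DeclareMathOperator{\rRe}{Re}
\DeclareMathOperator{\rIm}{Im}

\title{A Short Proof of Asymptotic Stability of Solitary Waves
for the Schr\"odinger Equation\\ with a Point Nonlinearity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Buslaev, Komech, Kopylova and Stuart proved that a solution of the 1D
Schr\"odinger equation with a $U(1)$-invariant point nonlinearity, starting near
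a solitary wave that satisfies their spectral condition, splits at large times
into a solitary wave and a free wave. We give a short elementary proof, with the
same rate and under slightly weaker hypotheses. The problem is reduced to two
scalar equations in a frame rotating with a constant trial frequency, and the
final frequency is selected by shooting. No symplectic projections, modulation
equations or nonselfadjoint spectral theory are used.
\end{abstract}

\section{Introduction}

This paper concerns the behaviour at large times of solutions to
\begin{equation}\label{S}
 i\dot\psi(x,t)=-\psi''(x,t)-\delta(x)F(\psi(0,t)),\qquad x\in\R,
\end{equation}
where $F(\psi)=a(|\psi|^2)\psi$ with a real function $a$. The equation has
solitary waves $\psi_\om(x)e^{i\om t}$. For initial data near one of them,
Buslaev, Komech, Kopylova and Stuart \cite{BKKS} obtained the asymptotics
\begin{equation}\label{as-i}
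 \psi(\cdot,t)=\psi_{\om_\pm}e^{i\om_\pm t}+W(t)\Phi_\pm+O(|t|^{-1/2}),
 \qquad t\to\pm\infty,
\end{equation}
in $C_b(\R)\cap L^2(\R)$, under an explicit condition on $a'$. Here $W(t)$ is the
free Schr\"odinger group. Our purpose is to give a simpler proof of their theorem.
The argument also relaxes two hypotheses:
\smallskip\\
i) the weight $(1+|x|)^\beta$ on the initial data may have any exponent
$\beta\ge1$, in place of $\beta\ge2$;\\
ii) the derivative $a'$ may vanish at the solitary wave.
\smallskip

Results of the form (\ref{as-i}) go back to Soffer and Weinstein \cite{SW} for
small solutions (see also \cite{PW}) and to Buslaev and Perelman \cite{BP} for
solitons of arbitrary size. The proof in \cite{BKKS} follows the scheme of
\cite{BP}. It computes the matrix resolvent of the linearization, locates its
poles on a four-sheeted surface, and derives decay on the continuous spectral
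subspace. It then combines symplectic projection, modulation equations and a
freezing of the time-dependent linearization. The same scheme was applied to
(\ref{S}) with an internal mode \cite{KKS}, to a lattice model \cite{Kop}, and to
a three-dimensional model \cite{ANO}; see \cite{T} for a survey. We know of no
earlier proof of the theorem by a different route.

Our strategy is as follows. We take a constant trial frequency $\ka^2$ and write
the value of the solution at $x=0$, in the rotating frame, as $z+\xi$. Here $z$ is
the amplitude of the bound state $e^{-\ka|x|}$ of the selfadjoint operator
$-d^2/dx^2-2\ka\delta$. The proof rests on three observations.
First, since $a$ is real, the derivative of $|z|^2$ is quadratically small.
Second, the linear part of the equation for $\xi$ reduces to one real Volterra
equation, whose symbol is bounded away from zero by the one-line inequality
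(\ref{key}). Third, $\xi$ decays for as long as the mismatch $a(|z|^2)-2\ka$ does,
and by connectedness there is a value of $\ka$ for which this lasts forever.

The individual tools are known. Decomposition with respect to a fixed selfadjoint
operator is customary for small solutions \cite{SW,PW}. Adami and Teta \cite{AT}
studied the Cauchy problem through a Volterra equation for $\psi(0,t)$. The kernel
(\ref{G}) is a form of the classical propagator of the delta potential \cite{GS}.
Section \ref{linsec} is modelled on the Volterra approach to Penrose's criterion in
Landau damping (see \cite{MV}), and it deduces time decay from smoothness of a
Laplace transform, as in \cite{JK,BKKS}. The shooting argument is an instance of
Wa\.zewski's principle \cite{W}, used for example in \cite{CMM} to control unstable
modes of solitons. The last step follows \cite{BKKS}, with the usual $TT^*$
argument for the $L^2$ bound. What we add is the reduction which lets these tools
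replace the modulation theory.

Sections \ref{ndsec} and \ref{swsec} contain the hypotheses and the theorem. The
scalar equations are derived in Sections \ref{redsec} and \ref{lapsec}, and their
linear part is estimated in Section \ref{linsec}. Section \ref{decsec} selects the
frequency and proves the nonlinear decay. Section \ref{assec} completes the proof.

\section{Notation and definitions}\label{ndsec}

We identify $\mathbb C$ with $\R^2$ and keep the assumptions of \cite{BKKS} on the
nonlinearity:
\begin{gather}
 F=-\nabla U,\quad U\in C^2(\R^2),\quad
 U(\psi)\ge A-B|\psi|^2\quad\text{for some }A\in\R,\ B>0,\label{U}\\
 F(\psi)=a(|\psi|^2)\psi,\qquad a\in C^1(\R,\R).\label{I}
\end{gather}
In particular $U$ depends only on $|\psi|$. We write $H^s=H^s(\R)$, denote by
$C_b$ the bounded continuous functions on $\R$, and set
$\|\phi\|_{L^1_\beta}=\int(1+|x|)^\beta|\phi|\,dx$. Apart from textbook facts, the
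only result we quote is global well-posedness.

\begin{theorem}[{\cite[Theorem 1.1]{KK}}]\label{gwp}
Assume (\ref{U}) and (\ref{I}). For each $\psi_0\in H^1$, equation (\ref{S}) has a
unique distributional solution $\psi\in C(\R,H^1)$ with $\psi(\cdot,0)=\psi_0$.
Its $L^2$ norm is constant and its $H^1$ norm is bounded in time.
\end{theorem}

By the equation, $\psi\in C^1(\R,H^{-1})$. The group $W(t)$ is unitary on each
$H^s$ and acts by convolution with
\[
 E(x,t)=(4\pi it)^{-1/2}e^{ix^2/(4t)}.
\]
For functions of $t\ge0$ we use the notation
\begin{gather*}
 \tilde g(\lam)=\int_0^\infty e^{-\lam t}g(t)\,dt,\qquad
 (L*g)(t)=\int_0^tL(t-s)g(s)\,ds,\\
 \|g\|_T=\sup_{0\le t\le T}(1+t)^{3/2}|g(t)|,\qquad b(t)=t^{-1/2}(1+t)^{-1}.
\end{gather*}
The function $b$ is integrable. Splitting the convolution at $s=t/2$ when $t\ge1$,
we see that, with an absolute constant $c$,
\begin{equation}\label{conv}
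 \|L*g\|_T\le c\|g\|_T\qquad\text{whenever }|L|\le b .
\end{equation}
Finally, for $\rRe p>0$ we put $e_p(x)=e^{-p|x|}$. Then
\begin{equation}\label{ep}
 -e_p''+p^2e_p=2p\,\delta .
\end{equation}

\section{Solitary waves and the main theorem}\label{swsec}

Let $\cS$ be the set of nonzero $\psi_\om\in H^1$ such that
$\psi_\om(x)e^{i\om t}$ solves (\ref{S}) for some real $\om$. Such a profile is
continuous and satisfies $\psi_\om''=\om\psi_\om$ for $x\ne0$. Hence (\ref{ep})
shows that $\cS$ consists of the functions
\begin{equation}\label{SW}
 \psi_\om=Ce^{i\theta}e_\ka,\qquad C>0,\quad\theta\in\R,\quad
 a(C^2)=2\ka>0,\quad\om=\ka^2 .
\end{equation}
The constant phase is thus part of the profile $\psi_\om$.

\begin{defin}
The solitary wave (\ref{SW}) satisfies the \emph{spectral condition} if
\begin{equation}\label{Co}
 a'(C^2)<\frac{a(C^2)}{\sqrt2\,C^2}.
\end{equation}
\end{defin}

\begin{theorem}\label{main}
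Assume (\ref{U}) and (\ref{I}), and let $\beta\ge1$. Let
$\psi_{\om_0}=C_0e^{i\theta_0}e_{\ka_0}\in\cS$ satisfy (\ref{Co}). Let
$\psi\in C(\R,H^1)$ solve (\ref{S}) with initial value
$\psi_0\in H^1\cap L^1_\beta$. If
\[
 d:=\|\psi_0-\psi_{\om_0}\|_{H^1\cap L^1_\beta}
\]
is sufficiently small, then there are $\psi_{\om_\pm}\in\cS$ and
$\Phi_\pm\in C_b\cap L^2$ such that, for $\pm t\ge0$,
\begin{gather}
 \psi(\cdot,t)=\psi_{\om_\pm}e^{i\om_\pm t}+W(t)\Phi_\pm+r_\pm(t),\label{as}\\
 \|r_\pm(t)\|_{C_b\cap L^2}\le cd\,(1+|t|)^{-1/2}.\label{rate}
\end{gather}
Moreover, $|\om_\pm-\om_0|+\|\Phi_\pm\|_{C_b\cap L^2}\le cd$.
\end{theorem}

The main theorem of \cite{BKKS} is the case $\beta\ge2$, $a'(C_0^2)\ne0$.

Here and below, $c,c_0,c_1$ are positive constants depending only on the function
$a$ and on $C_0$; the value of $c$ may change from line to line. It suffices to
treat $\beta=1$ and, by phase invariance, $\theta_0=0$. We consider only $t\ge0$,
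because $\overline{\psi(x,-t)}$ is also a solution. We assume $d>0$, since
otherwise $\psi$ is the solitary wave itself.

Set
\[
 \ga=a'(C_0^2)C_0^2 ,
\]
so that (\ref{Co}) reads $\ga<\sqrt2\,\ka_0$. Fix $\nu\in(0,1)$ and
$0<\ve_0\le\min(1,\ka_0/2)$ such that
\begin{equation}\label{nu}
 \ga\le\nu\sqrt2\,\ka\qquad\text{for }|\ka-\ka_0|\le\ve_0 .
\end{equation}
Throughout, $\ve$ and $\ka$ are numbers with
\begin{equation}\label{range}
 d\le\ve\le\ve_0,\qquad \ka\in I:=[\ka_0-\ve,\ka_0+\ve].
\end{equation}
They are chosen in Section \ref{decsec}.

\section{Reduction to scalar functions}\label{redsec}

Put $u(x,t)=e^{-i\ka^2t}\psi(x,t)$ and define
\begin{gather}
 q(t)=u(0,t),\qquad z(t)=\ka\int e_\ka(x)u(x,t)\,dx,\qquad \xi=q-z,\label{qz}\\
 v=a(|q|^2)-2\ka,\qquad f=vq,\qquad m=a(|z|^2)-2\ka .\label{vm}
\end{gather}
These functions are bounded and jointly continuous in $(\ka,t)$, and $v,m$ are
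real. We call $m$ the \emph{mismatch}: for $z\ne0$ it vanishes exactly when
$ze_\ka\in\cS$. Equation (\ref{S}) becomes
\begin{equation}\label{u}
 i\dot u=-u''+\ka^2u-(2\ka q+f)\delta .
\end{equation}
Pair it with $e_p\in H^1$. By (\ref{ep}), the function $y_p(t)=\int e_pu\,dx$ is
$C^1$ and
\begin{equation}\label{y}
 i\dot y_p=(\ka^2-p^2)y_p+2(p-\ka)q-f .
\end{equation}

\begin{lemma}
The functions $z$ and $m$ are $C^1$ in $t$, and
\begin{equation}\label{zm}
 \dot z=i\ka f,\qquad \dot m=-2\ka\,a'(|z|^2)\,v\,\rIm(\bar z\xi).
\end{equation}
\end{lemma}

\begin{proof}
The first identity is (\ref{y}) with $p=\ka$. Since $v$ is real, it gives
$\frac d{dt}|z|^2=2\rRe\big(i\ka v\bar z(z+\xi)\big)=-2\ka v\rIm(\bar z\xi)$.
\end{proof}

Let $\phi=\psi_0-C_0e_\ka$. Then $z(0)-C_0=\ka\int e_\ka\phi\,dx$ and
$q(0)-C_0=\phi(0)$. Since $\|e_\ka-e_{\ka_0}\|_{H^1\cap L^1_1}\le c|\ka-\ka_0|$,
we have
\begin{equation}\label{init}
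 \|\phi\|_{H^1\cap L^1_1}+|z(0)-C_0|+|\xi(0)|\le c\ve .
\end{equation}

\section{Laplace transform and the Volterra equation}\label{lapsec}

For $t>0$ define
\begin{gather}
 G(x,t)=e^{-i\ka^2t}\int_0^\infty\ka e^{-\ka y}
 \big[E(|x|,t)-E(|x|-y,t)\big]\,dy,\label{G}\\
 K(t)=iG(0,t),\qquad \xi_0(t)=\int G(x,t)\phi(x)\,dx.\nonumber
\end{gather}

\begin{lemma}
For all $t>0$ and $T\ge0$,
\begin{equation}\label{Kb}
 |K(t)|\le c\,b(t),\qquad \|\xi_0\|_T\le c\ve .
\end{equation}
\end{lemma}

\begin{proof}
The modulus of the bracket in (\ref{G}) is at most
\[
 (4\pi t)^{-1/2}\min\Big(2,\frac{2|x|y+y^2}{4t}\Big).
\]
Hence $|G(x,t)|\le c(1+|x|)b(t)$. Together with (\ref{init}), this proves the
bound for $K$, and the bound for $\xi_0(t)$ when $t\ge1$. For small $t$, let
$w(y)=\ka e^{-\ka y}\mathbf 1_{y>0}$ and note that
\[
 e^{i\ka^2t}\xi_0(t)=(W(t)\phi)(0)-\int(W(t)w)(|x|)\,\phi(x)\,dx .
\]
The right side is continuous on $[0,\infty)$ and bounded by $c\|\phi\|_{H^1}$,
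because $W(t)$ is unitary on $H^1$ and on $L^2$.
\end{proof}

For $\rRe\lam>0$ the numbers $\ka^2\pm i\lam$ are not real, so the roots
\[
 p_\pm(\lam)=\sqrt{\ka^2\pm i\lam},\qquad\rRe p_\pm>0,
\]
are analytic in this half-plane.

\begin{lemma}
For $t\ge0$ and $\rRe\lam>0$,
\begin{equation}\label{V}
 \xi=\xi_0+K*f,\qquad \tilde K(\lam)=\frac{\ka-p_-}{2i\lam}.
\end{equation}
\end{lemma}

\begin{proof}
Write $p=p_-$, so that $\lam=i(p^2-\ka^2)$. Multiply (\ref{y}) and the equation
$\dot z=i\ka f$ by $e^{-\lam t}$ and integrate over $t>0$. This gives
\begin{equation}\label{qzL}
 \tilde q=\frac{\int e_p\psi_0\,dx+i\tilde f}{2i(p-\ka)},\qquad
 \tilde z=\frac\ka\lam\Big(\int e_\ka\psi_0\,dx+i\tilde f\Big).
\end{equation}
On the other hand, the Laplace transform of $e^{-i\ka^2t}E(x,t)$ is
$e_p(x)/(2ip)$, and for $x\ge0$
\[
 \int_0^\infty e^{-\ka y}e^{-p|x-y|}\,dy
 =\frac{2p\,e^{-\ka x}}{p^2-\ka^2}-\frac{e^{-px}}{p-\ka}.
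\]
By Fubini's theorem,
\begin{equation}\label{GL}
 \tilde G(x,\lam)=\frac{e_p(x)}{2i(p-\ka)}-\frac{\ka\,e_\ka(x)}{\lam}.
\end{equation}
Setting $x=0$ gives the formula for $\tilde K$. Comparing (\ref{qzL}) with
(\ref{GL}), we get $\tilde\xi=\int\tilde G\psi_0\,dx+\tilde K\tilde f$. Here
$\psi_0$ may be replaced by $\phi$, since
\[
 \int\tilde Ge_\ka\,dx=\frac1{i(p^2-\ka^2)}-\frac1\lam=0.
\]
Thus the bounded continuous functions $\xi$ and $\xi_0+K*f$ have the same Laplace
transform, and so they coincide.
\end{proof}

\section{Time decay for the linearized equation}\label{linsec}

For $z$ near $C_0$, the part of $f$ that is linear in $\xi$ is close to
$2\ga\rRe\xi$. The coefficient $\ga$ need not be small, and the spectral condition
is what allows us to absorb this term.

\begin{pro}\label{lin}
Let $\eta,h$ be continuous complex functions on $[0,T]$ with
\begin{equation}\label{eta}
 \eta=h+2\ga K*\rRe\eta .
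\end{equation}
Then $\|\eta\|_T\le c\|h\|_T$.
\end{pro}

\begin{proof}
\emph{Step i) The symbol.} With $k=2\rRe K$, the real part of (\ref{eta}) is
\begin{equation}\label{real}
 \rRe\eta=\rRe h+\ga k*\rRe\eta .
\end{equation}
Since $\overline{p_-(\bar\lam)}=p_+(\lam)$ and $p_+^2-p_-^2=2i\lam$, formula
(\ref{V}) yields
\[
 \tilde k(\lam)=\tilde K(\lam)+\overline{\tilde K(\bar\lam)}
 =\frac{p_+-p_-}{2i\lam}=\frac1\si,\qquad \si:=p_++p_- .
\]
We have $\rRe p_\pm>0$, $\,2(\rRe p_\pm)^2=|p_\pm|^2+\rRe(p_\pm^2)$ and
$p_+^2+p_-^2=2\ka^2$. Therefore
\begin{equation}\label{key}
 (\rRe\si)^2\ge(\rRe p_+)^2+(\rRe p_-)^2
 =\ka^2+\frac{|p_+|^2+|p_-|^2}2\ge2\ka^2 .
\end{equation}
Let $\mu=\min(|p_+|,|p_-|)$. By (\ref{nu}) and (\ref{key}),
\begin{equation}\label{gap}
 |\si-\ga|\ge(1-\nu)\rRe\si\ge(1-\nu)\sqrt{\ka^2+\mu^2},\qquad\rRe\lam>0 .
\end{equation}

\emph{Step ii) The resolvent kernel.} Choose $\Lambda>0$ with
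$\|e^{-\Lambda t}\ga k\|_{L^1(0,\infty)}<1$. The series of convolution powers
$R=\sum_{n\ge1}(\ga k)^{*n}$ converges in $L^1(e^{-\Lambda t}dt)$, and iteration
of (\ref{real}) gives
\begin{equation}\label{res}
 \rRe\eta=\rRe h+R*\rRe h .
\end{equation}
For $\rRe\lam>\Lambda$ we have $\tilde R=\ga/(\si-\ga)$. By (\ref{gap}), this
formula continues $\tilde R$ analytically to $\rRe\lam>0$. The derivatives of $\si$
in $\lam$ obey $|\si'|\le\mu^{-1}$ and $|\si''|\le\mu^{-3}$, so
\begin{equation}\label{R2}
 |\tilde R''|=\Big|\frac{2\ga(\si')^2}{(\si-\ga)^3}-\frac{\ga\si''}{(\si-\ga)^2}\Big|
 \le\frac c{\mu^3(1+\mu^2)},\qquad \mu^2=\min_\pm|\lam\pm i\ka^2| .
\end{equation}
In particular $\tilde R''$ is integrable on vertical lines. For a fixed
$\alpha>\Lambda$ and almost every $t>0$, Fourier inversion gives
\[
 t^2R(t)=\frac1{2\pi i}\int_{\rRe\lam=\alpha}e^{\lam t}\tilde R''(\lam)\,d\lam .
\]
By (\ref{R2}) and Cauchy's theorem, the integral is the same for all $\alpha>0$.
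Take $\alpha=1/t$. On this line $\mu^2\ge1/t$, whence
\[
 t^2|R(t)|\le\frac c{1+1/t}\int_\R\frac{dy}{(t^{-2}+y^2)^{3/4}}
 \le\frac{c\,t^{3/2}}{1+t}.
\]
Thus $|R|\le cb$. Now (\ref{res}) and (\ref{conv}) give
$\|\rRe\eta\|_T\le c\|h\|_T$. The claim follows from (\ref{eta}), (\ref{Kb}) and
(\ref{conv}).
\end{proof}

\begin{remark}
The equation $\si=\ga$ corresponds to the root $k_++k_-=ia'C^2$ in the appendix of
\cite{BKKS}. For the present theorem, (\ref{key}) replaces the case analysis made
there. Its constant is sharp, since $\si\to\sqrt2\,\ka$ as $\lam\to\pm i\ka^2$.
\end{remark}

\section{Time decay for the nonlinear dynamics}\label{decsec}

Theorem \ref{main} will be deduced from the following statement.

\begin{theorem}\label{decay}
If $d$ is sufficiently small, there is $\ka$ with $|\ka-\ka_0|\le cd$ for which the
functions (\ref{qz}), (\ref{vm}) satisfy
\begin{equation}\label{dec}
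 |m(t)|+|\xi(t)|+|f(t)|\le cd\,(1+t)^{-3/2},\qquad t\ge0 .
\end{equation}
\end{theorem}

The proof uses a conditional estimate, which holds for every trial value of $\ka$.

\begin{pro}\label{cond}
There is $\ve_1\in(0,\ve_0]$, depending only on $a$ and $C_0$, with the following
property. Let $d\le\ve\le\ve_1$, $\ka\in I$ and $T\ge0$. If $\|m\|_T\le\ve$, then
\begin{equation}\label{cond1}
 \|\xi\|_T+\|f\|_T\le c\ve,\qquad |\dot m(T)|\le c\ve^2(1+T)^{-3}.
\end{equation}
\end{pro}

\subsection{Shooting argument (proof of Theorem \ref{decay})}

In this subsection we write $m_\ka$ for $m$.

\emph{Step i) The ends of $I$.} We have
$z(0)=2\ka C_0/(\ka+\ka_0)+O(d)$. Hence, for some $c_0\ge1$,
\[
 |m_\ka(0)-n(\ka)|\le c_0d,\qquad
 n(\ka):=a\Big(\frac{4\ka^2C_0^2}{(\ka+\ka_0)^2}\Big)-2\ka .
\]
Here $n(\ka_0)=0$ and $n'(\ka_0)=\ga/\ka_0-2<\sqrt2-2<-1/2$. We now set
\[
 \ve=4c_0d,\qquad M_\ka(t)=4\ve^{-1}(1+t)^{3/2}m_\ka(t).
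\]
For small $d$ we have $\ve\le\ve_1$ and $\pm n(\ka_0\mp\ve)>\ve/2$, so that
\begin{equation}\label{ends}
 M_{\ka_0-\ve}(0)>1,\qquad M_{\ka_0+\ve}(0)<-1 .
\end{equation}
By Proposition \ref{cond}, it suffices to find $\ka\in I$ with $|M_\ka(t)|<1$ for
all $t\ge0$. Suppose that there is none. Then each $\ka\in I$ has a finite exit time
\[
 T_\ka=\min\{t\ge0:\ |M_\ka(t)|\ge1\},
\]
and $I$ is the disjoint union of the sets
$I_\pm=\{\ka\in I:\ \pm M_\ka(T_\ka)\ge1\}$. Both are nonempty by (\ref{ends}).

\emph{Step ii) The sets $I_\pm$ are open in $I$.} Let $\ka\in I_+$ and $T=T_\ka$.
We claim that for some $T'\ge T$
\begin{equation}\label{open}
 M_\ka(T')>1,\qquad M_\ka(t)>-1\quad\text{for }0\le t\le T' .
\end{equation}
If $M_\ka(T)>1$, take $T'=T$. Otherwise $M_\ka(T)=1$ and $\|m_\ka\|_T=\ve/4$, so
(\ref{cond1}) gives
\[
 \dot M_\ka(T)=\frac3{2(1+T)}+\frac4\ve(1+T)^{3/2}\dot m_\ka(T)
 \ge\frac{3/2-c\ve}{1+T}>0
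\]
for small $d$. Then any $T'$ slightly larger than $T$ satisfies (\ref{open}).

By joint continuity of $M$, the inequalities (\ref{open}) remain true, with the same
$T'$, for all nearby parameters in $I$. They force those parameters to lie in $I_+$.
Hence $I_+$ is open in $I$, and the same argument applies to $I_-$. This contradicts
the connectedness of $I$.\qed

\subsection{Proof of Proposition \ref{cond}}

Conservation of the $L^2$ norm gives $|z(t)|\le\sqrt\ka\,\|\psi_0\|_{L^2}\le c$.
Let $\ve\le\rho\le1$, with $\rho$ to be fixed below, and suppose that
\begin{equation}\label{boot}
 \|\xi\|_\tau\le\rho
\end{equation}
for some $\tau\in[0,T]$. On $[0,\tau]$ we then have $|q|\le c$. By the mean value
theorem,
\begin{equation}\label{mvt}
 v=m+a'(\zeta)\big(2\rRe(\bar z\xi)+|\xi|^2\big),
\end{equation}
where $\zeta$ lies between $|z|^2$ and $|q|^2$. Consequently
\begin{equation}\label{vf}
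 |v|+|f|\le c(|m|+|\xi|)\le c\rho\,(1+t)^{-3/2}.
\end{equation}
Integrating $\dot z=i\ka f$ and using (\ref{init}), we find
\[
 |z-C_0|+|q-C_0|+|\zeta-C_0^2|\le c\rho\qquad\text{on }[0,\tau].
\]
Multiply (\ref{mvt}) by $q$. Since $a'$ is continuous, the result is
\[
 f=2\ga\rRe\xi+g,\qquad |g|\le c|m|+\vartheta(\rho)|\xi|,
\]
where the function $\vartheta$ depends only on $a$ and $C_0$, and
$\vartheta(\rho)\to0$ as $\rho\to0$. By (\ref{V}), $\xi$ solves (\ref{eta}) with
$h=\xi_0+K*g$. Proposition \ref{lin}, (\ref{Kb}) and (\ref{conv}) now give
\[
 \|\xi\|_\tau\le c\ve+c\,\vartheta(\rho)\|\xi\|_\tau .
\]
Fix $\rho$ so that the last coefficient is at most $1/2$. We have shown that
(\ref{boot}) implies $\|\xi\|_\tau\le c_1\ve$. By (\ref{init}) we may enlarge $c_1$
so that $c_1\ge1$ and $|\xi(0)|\le c_1\ve$.

Take $\ve_1=\min(\ve_0,\rho/(2c_1))$. The continuous function
$\tau\mapsto\|\xi\|_\tau$ on $[0,T]$ starts in $[0,\rho/2]$ and takes no value in
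$(\rho/2,\rho]$. Hence (\ref{boot}) holds for $\tau=T$, and $\|\xi\|_T\le c_1\ve$.
The first inequality in (\ref{vf}) gives $\|v\|_T+\|f\|_T\le c\ve$. Finally,
$|\dot m|\le c|v||\xi|$ by (\ref{zm}), which completes (\ref{cond1}).\qed

\section{Soliton asymptotics}\label{assec}

We now prove Theorem \ref{main}. Take $\ka$ from Theorem \ref{decay} and put
$\om_+=\ka^2$, so that $|\om_+-\om_0|\le cd$.

\emph{Step i) The solitary wave.} By (\ref{zm}), (\ref{dec}) and (\ref{init}),
$z(t)$ has a limit $z_+$, and
\begin{equation}\label{zlim}
 |z(t)-z_+|\le cd\,(1+t)^{-1/2},\qquad |z_+-C_0|\le cd .
\end{equation}
In particular $z_+\ne0$. Since $m(t)\to0$, we have $a(|z_+|^2)=2\ka$. Thus
$\psi_{\om_+}:=z_+e_\ka$ belongs to $\cS$.

\emph{Step ii) The free wave.} Let $\chi(t)=\psi(\cdot,t)-e^{i\om_+t}z(t)e_\ka$.
Then $\|\chi(0)\|_{H^1}\le cd$ by (\ref{init}). From (\ref{u}), (\ref{ep}) and
(\ref{zm}),
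\[
 i\dot\chi=-\chi''-J,\qquad
 J(t)=e^{i\om_+t}\big[(2\ka\xi+f)\delta-\ka fe_\ka\big].
\]
By (\ref{dec}), both the $H^{-1}$ norm and the total variation of the measure
$J(t)$ are at most $cd(1+t)^{-3/2}$. So the integral
\[
 Z(t)=\int_t^\infty W(t-s)J(s)\,ds
\]
converges in $H^{-1}$, and Duhamel's formula reads
$\chi(t)=W(t)\big(\chi(0)+iZ(0)\big)-iZ(t)$. This is (\ref{as}) with
\begin{equation}\label{Phi}
 \Phi_+=\chi(0)+iZ(0),\qquad r_+(t)=e^{i\om_+t}(z(t)-z_+)e_\ka-iZ(t).
\end{equation}

\emph{Step iii) The remainder.} Since $|E(x,t)|\le|t|^{-1/2}$, dominated
convergence shows that $Z(t)\in C_b$, and
\begin{equation}\label{Zinf}
 \|Z(t)\|_{C_b}\le cd\int_t^\infty\frac{ds}{(s-t)^{1/2}(1+s)^{3/2}}
 =\frac{2cd}{1+t}.
\end{equation}
For the $L^2$ bound, let $J_n$ and $Z_n$ be the convolutions in $x$ of $J$ and $Z$
with a standard sequence of nonnegative mollifiers. Then
$J_n\in L^1(0,\infty;L^2)$ and $\|J_n(s)\|_{L^1}\le cd(1+s)^{-3/2}$. By unitarity
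of $W$ and the same bound on $E$,
\begin{align*}
 \|Z_n(t)\|_{L^2}^2
 &=2\rRe\int_t^\infty\!\!\int_s^\infty
   \big\langle W(s'-s)J_n(s),J_n(s')\big\rangle\,ds'\,ds\\
 &\le cd^2\int_t^\infty\!\!\int_s^\infty
   \frac{ds'\,ds}{(1+s)^{3/2}(s'-s)^{1/2}(1+s')^{3/2}}
 \le\frac{cd^2}{(1+t)^{3/2}} .
\end{align*}
As $Z_n(t)\to Z(t)$ pointwise, Fatou's lemma gives
\begin{equation}\label{Z2}
 \|Z(t)\|_{L^2}\le cd\,(1+t)^{-3/4}.
\end{equation}
Inserting (\ref{zlim}), (\ref{Zinf}) and (\ref{Z2}) in (\ref{Phi}), we obtain
$\Phi_+\in C_b\cap L^2$ with norm at most $cd$, and the bound (\ref{rate}).
Theorem \ref{main} is proved.\qed

\end{document}
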